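# Reflection factors of the 2 dimensional $O(N)$ $\sigma$-models from the large $N$ saddle point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the reflection factors of the $O(N)$ $\sigma$-model on the half-line from the boundary Lagrangian, at leading order in $1/N$ and without assuming integrability. The non-linear gap equation is shown to be equivalent to an analyticity condition on the flavour-averaged reflection factor, which contains boundary crossing. Among the quadratic boundary Lagrangians that leave a finite fraction of the components free to move, exactly three families are compatible with the boundary Yang-Baxter equation. We find all their regular saddle points explicitly. They reproduce the three bootstrap families, fix the CDD factors, and express the free parameters through the running boundary couplings. We also solve the gap equation for the fixed boundary condition.

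## 1 Introduction

The 2 dimensional $O(N)$ $\sigma$-models are asymptotically free, generate their own mass scale, and can nevertheless be solved exactly. Their scattering matrix was obtained from factorization and then tied to the Lagrangian by the $1/N$ expansion [1]. In the presence of a boundary the first step has been taken, but to our knowledge the second has not.

Using the boundary bootstrap [2], Ghoshal proposed reflection factors for the free and fixed boundary conditions [3]. Moriconi and De Martino extended them to mixtures of Dirichlet and Neumann directions [4]. Moriconi then added a boundary term $\mathbf n^tM\dot{\mathbf n}$ with an antisymmetric matrix $M$, and found two non-diagonal one-parameter solutions of the boundary Yang-Baxter equation (BYBE) [5]. He left the dependence of the parameters on $M$ undetermined and suggested a large $N$ expansion as a check. The solutions of the BYBE were classified in [6].

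Aniceto, Bajnok, Gombor, Kim and Palla compared the Lagrangian, Lax and bootstrap descriptions [7]. They showed that the constraint needs its own multiplier at the boundary, observed that the classical and quantum lists do not match, and asked for a quantization that could decide between them. Later Gombor constructed a classical reflection matrix for $M^2\propto1$ [8], and Kruczenski and Murali recovered several of the amplitudes from the numerical bootstrap [9]. In these works a quantum reflection matrix is attached to a Lagrangian through its symmetry or its limits, rather than computed from it.

The obstacle at large $N$ is that the saddle point is inhomogeneous. In the $CP^{N-1}$ model, which has the same gap equation, Bolognesi, Konishi and Ohashi studied it numerically for the fixed boundary condition and found its singularity at the boundary [10]. Milekhin noticed that it is constant when half of the components are Dirichlet and half are Neumann [11]. The idea of describing such saddle points by scattering data goes back to [12], and Rutkevich and Diehl applied it to a free surface in three dimensions [13].

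The aim of this paper is to solve the half-line problem and to derive the map from boundary Lagrangians to reflection matrices. By the large $N$ theory we mean the saddle point equation. Our statements are proved for that equation, under the regularity conditions of section 2. We make no claim about $1/N$ corrections.

In section 2 we formulate the renormalized boundary conditions and the gap equation. In section 3 we turn the gap equation into an analyticity condition and solve it. Section 4 classifies the boundary conditions compatible with the BYBE and compares their reflection factors with the bootstrap. We conclude in section 5. Two appendices contain the high energy estimates and the inverse scattering problem.

## 2 Large $N$ formulation

### 2.1 Boundary Lagrangian

We place the boundary at $x=\epsilon$ and will send $\epsilon\to0$. The action is

$$
S=\frac12\int d\tau\int_\epsilon^\infty dx\Big[\partial_\alpha\mathbf n^t\partial^\alpha\mathbf n-\lambda\big(\mathbf n^t\mathbf n-\tfrac Ng\big)\Big]-\frac12\int d\tau\Big[\mathbf n^tM\dot{\mathbf n}+\mathbf n^tH\mathbf n+\lambda_0\big(\mathbf n^t\mathbf n-\tfrac Ng\big)\Big]_{x=\epsilon}.
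$$

Some components are required to vanish at the boundary, and $M$ and $H$ act on the others. The symmetric matrix $H$ commutes with $M$ and accommodates counterterms such as $\mathbf n^tM^2\mathbf n$. For $H=0$ we recover the boundary conditions of [7].

We call the Dirichlet subspace and the joint eigenspaces of $-iM$ and $H$ in $\mathbb C^N$ the *channels*. Their number is fixed, and their dimensions divided by $N$ tend to weights $\nu_j\ge0$. The Dirichlet weight is denoted by $a$.

At large $N$ the multipliers freeze, $\lambda=m^2+V(x)$, and we set the bulk mass $m$ to $1$. A mode $e^{-i\omega\tau}\psi(x)$ satisfies

$$
-\psi''+V\psi=k^2\psi,\qquad k=\sinh\theta,\qquad\omega=\cosh\theta. \tag{1}
$$

In a non-Dirichlet channel it obeys $\psi'(\epsilon)=(h_j(\epsilon)+\mu_j(\epsilon)\omega)\psi(\epsilon)$. Here $\mu_j(\epsilon)$ and $h_j(\epsilon)$ are the eigenvalues of $-iM$ and $H+\lambda_0$. Channels with $\mu_j\neq0$ come in conjugate pairs, with opposite $\mu_j$ and equal $h_j$ and dimension.

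### 2.2 Renormalized boundary conditions

We call $V$ *admissible* if it is real and continuous for $x>0$, decays exponentially at infinity, and $x^2V(x)\to0$ as $x\to0$. The last condition expresses asymptotic freedom and was also used in [10].

For such a potential $\psi(0)$ need not exist. However, (1) has a solution $z$ at $k=0$ which is positive near the origin and satisfies $xz'/z\to0$ (appendix A). With $W[\phi,\psi]=\phi\psi'-\phi'\psi$, every solution is determined by the limits

$$
\psi_0=\lim_{x\to0}\psi/z,\qquad\psi_1=\lim_{x\to0}W[z,\psi].
$$

Let $\mathsf c$ and $\mathsf s$ be the solutions with $(\psi_0,\psi_1)=(1,0)$ and $(0,1)$. They are entire in $k^2$, and $W[\mathsf c,\mathsf s]=1$. The renormalized boundary conditions are

$$
\psi_0=0\quad\text{(Dirichlet)},\qquad\psi_1=(h_j+\mu_j\omega)\psi_0 . \tag{2}
$$

The case $h_j=\mu_j=0$ is the Neumann condition. To connect (2) with the cutoff theory, put $z_j=z+h_j\mathsf s|_{k=0}$ and let the couplings run as

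$$
h_j(\epsilon)=z_j'(\epsilon)/z_j(\epsilon),\qquad\mu_j(\epsilon)=\mu_j/z_j(\epsilon)^2 . \tag{3}
$$

The condition at $\epsilon$ then reads $W[z_j,\psi]=\mu_j\omega\,\psi/z_j$, which tends to (2).

Replacing $z$ by $b_0z+b_1\mathsf s|_{k=0}$, with $b_0>0$, rescales all $(h_j,\mu_j)$ and shifts all $h_j$ by a common constant. This shift is the dynamical multiplier $\lambda_0$. We therefore treat both $V$ and $z$ as unknowns.

### 2.3 Jost functions

Let $f(k,x)$ be the solution that behaves as $e^{ikx}$ at infinity, and write $f=A\,\mathsf c+B\,\mathsf s$. The *Jost data* $A,B$ are analytic in a neighbourhood of $\operatorname{Im}k\geq0$ and real for imaginary $k$. As functions of $\theta$ they are invariant under $\theta\to i\pi-\theta$. The Wronskian of $f(-k)$ and $f(k)$ gives

$$
A(-\theta)B(\theta)-A(\theta)B(-\theta)=2ik . \tag{4}
$$

Define $F_D=A$ and $F_j=B-(h_j+\mu_j\omega)A$. The solution of (2) normalized by $W[\chi_j,f]=1$ is $\chi_D=-\mathsf s/A$ or $\chi_j=(\mathsf c+(h_j+\mu_j\omega)\mathsf s)/F_j$. For real $\theta$,

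$$
2ik\chi_j=f(-k,x)+R_j\,f(k,x),\qquad R_j(\theta)=-\frac{F_j(-\theta)}{F_j(\theta)},\qquad R_j-R_D=\frac{2ik}{AF_j}, \tag{5}
$$

where the last formula is for $j\ne D$. The phases $R_j$ are the reflection factors at $N=\infty$.

Put $Z=z(1/|k|)$. Appendix A shows that, as $|k|\to\infty$ with $0\le\operatorname{Im}\theta\le\pi$,

$$
A\sim\frac1Z,\qquad B\sim ikZ,\qquad F_j\sim ikZ-\frac{\mu_j\omega}Z,\qquad Z^{\pm1}=O(|k|^\delta)\ \text{ for all }\delta>0, \tag{6}
$$

$$
\chi_j=O\big(e^{x\operatorname{Im}k}/|k|\big),\qquad2ik\chi_jf=1+O(1/|k|)+O(e^{-x\operatorname{Im}k}). \tag{7}
$$

The bounds (7) are uniform for $x$ in compact subsets of $(0,\infty)$.

### 2.4 Gap equation

Euclidean frequencies correspond to $\theta=i\pi/2+u$ with $u$ real, that is, to the *cut* $k\in[i,i\infty)$. We denote the strip $0\le\operatorname{Im}\theta<\pi/2$ by $\mathcal S$. It is mapped one-to-one onto the closed upper half $k$-plane without the cut.

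The propagator at coincident points is $-\chi_jf$. Subtracting the bulk gap equation from $\langle\mathbf n^t\mathbf n\rangle=N/g$ leaves

$$
\frac1{4\pi}\int_{-\infty}^\infty\Phi\big(\tfrac{i\pi}2+u,x\big)\,du+\sigma(x)^2=0\quad(x>0),\qquad\Phi=2ik\sum_j\nu_j\chi_jf-1, \tag{8}
$$

where $\sqrt N\sigma$ is a possible condensate.

A background is *stable* if the static fluctuations have no zero or negative modes. This means that each $F_j$, with $\omega$ set to zero, has no zero on the cut. Since $A,B$ are real there and $\omega$ is imaginary, $F_j$ itself then has no zero on $\operatorname{Im}\theta=\pi/2$. A *regular saddle point* is an admissible, stable solution of (8).

A condensate would be a zero mode, so $\sigma=0$, with one exception. For the fixed boundary condition, which we label by $a=1$, the $N-1$ fluctuating components are Dirichlet and the last one carries $\sigma=\sigma_0f(i,x)$, as in [10].

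## 3 Solutions of the gap equation

### 3.1 Analytic properties of the reflection factors

Introduce

$$
\bar R=\sum_j\nu_jR_j,\qquad G=\frac{\theta\,\bar R(\theta)}{\omega}.
$$

As a function of real $k$, $G$ is square integrable. Let $\mathcal H^2$ be the Hardy space of the upper half $k$-plane. Our basic result is the following.

*An admissible, stable background solves the gap equation if and only if*

*(a) $A(-\theta)$ and $B(-\theta)$ continue analytically to $\mathcal S$, and*

*(b) $G+\pi\sigma_0^2/(k-i)$ is the sum of a function in $\mathcal H^2$ and a rational function of $k$ that vanishes at infinity and has all its poles in the interior of $\mathcal S$.*

To prove this, note that on the real axis

$$
\Phi=f(k)f(-k)-1+\bar Rf(k)^2, \tag{9}
$$

where the first two terms are even in $\theta$. On the line $\theta=i\pi/2+u$, $\Phi$ is even in $u$, since $u\to-u$ only exchanges conjugate channels. We integrate $\theta\Phi$ around the rectangle with corners $\pm\Theta$ and $\pm\Theta+i\pi/2$. By (7) the vertical sides contribute $O(\Theta e^{-\Theta})$. Hence, with a symmetric limit on the left,

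$$
\int Gf^2\,dk=\frac{i\pi}2\int\Phi\big(\tfrac{i\pi}2+u\big)\,du+2\pi i\sum\operatorname{Res}\theta\Phi .
$$

The poles lie at zeros of the $F_j$, which are finite in number by (6). There is no pole on the real axis, where $|R_j|=1$. Near each pole one of $-\mathsf s/A$ and $\mathsf c/B$ is analytic, and it differs from every $\chi_j$ by a multiple of $f$. Thus $\Phi=\rho(k)f^2+\text{regular}$, with $\rho$ meromorphic and independent of $x$.

Let $P(k)$ be the sum of the principal parts of $\theta\rho/\omega$. By Jordan's lemma the residue term equals $\int Pf^2dk$. The condensate can be written in the same way, and (8) becomes

$$
\int\tilde G(k)f(k,x)^2\,dk=0\quad(x>0),\qquad\tilde G=G-P+\frac{\pi\sigma_0^2}{k-i}. \tag{10}
$$

The Jost solution has the representation [14]

$$
f(k,x)=e^{ikx}+\int_x^\infty K(x,y)e^{iky}dy, \tag{11}
$$

where $K$ decays exponentially in $x+y$ for $x\ge x_0>0$. Squaring gives $f^2=e^{2ikx}+\int_x^\infty K_2(x,y)e^{2iky}dy$, with $K_2$ a Hilbert-Schmidt kernel on $(x_0,\infty)$.

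So (10) is a homogeneous Volterra equation for the $L^2$ function $\int\tilde Ge^{2iky}dk$. It holds exactly when this function vanishes for $y>0$. By the Paley-Wiener theorem, the gap equation is equivalent to $\tilde G\in\mathcal H^2$.

Suppose $\tilde G\in\mathcal H^2$. Then (b) holds, and $\bar R$ continues to $\mathcal S$ with the same principal parts as $\rho$. By (5) and (4), $A(-\theta)$ and $B(-\theta)$ continue meromorphically. By (9), $f(k,x)f(-k,x)$ is regular for every $x$. The zeros of $f(k,x)$ in $x$ are isolated, so $f(-k,x)=A(-\theta)\mathsf c+B(-\theta)\mathsf s$ is regular. This is (a).

Conversely, (a) and (9) imply that $\bar R$ and $\rho$ have the same principal parts. The rational function in (b) is then $P$, and $\tilde G\in\mathcal H^2$. This completes the proof.

In particular $G$ has no discontinuity across the cut:

$$
(i\pi-\theta)\,\bar R(i\pi-\theta)=-\theta\,\bar R(\theta).
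$$

This is the trace of the boundary crossing equation of [2] at $N=\infty$. Here it is a consequence of the constraint $\mathbf n^t\mathbf n=N/g$.

Below we repeatedly use Liouville's theorem in the following form. An entire function whose mean modulus on $|k|=r$ is $o(r)$ is constant, and it vanishes if the mean is $o(1)$. Functions in $\mathcal H^2$ are $O((\operatorname{Im}k)^{-1/2})$, so their mean on a semicircle is $O(r^{-1/2})$.

### 3.2 Reconstruction of the potential

The following statement is proved in appendix B.

*The Jost data determine an admissible $V$ and $z$ uniquely. Conversely, let $A,B$ satisfy (4) and the following conditions.*

- *They are analytic for $-\pi/2<\operatorname{Im}\theta<3\pi/2$, invariant under $\theta\to i\pi-\theta$, and real for imaginary $\theta$.*
- *$A$ has no zeros for $0\le\operatorname{Im}\theta\le\pi$. It extends analytically to the edges of the larger strip, apart from at most simple poles at $-i\pi/2$ and $3i\pi/2$.*
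- *As $\operatorname{Re}\theta\to+\infty$, uniformly in the strip, $A=(\theta/2\pi)^b(1+O(1/\theta))$ and $B\sim ik(\theta/2\pi)^{-b}$ for some real $b$.*

*Then $A,B$ are the Jost data of the admissible potential $V=-2\frac d{dx}K(x,x)$, where*

$$
K(x,y)+\Omega(x+y)+\int_x^\infty K(x,y')\Omega(y'+y)\,dy'=0\qquad(y\geq x), \tag{12}
$$

$$
\Omega(y)=\int_1^\infty w(\kappa)e^{-\kappa y}d\kappa,\qquad w(\cosh u)=-\frac1\pi\operatorname{Im}R_D\big(\tfrac{i\pi}2+u\big)\quad(u>0). \tag{13}
$$

*Equation (12) is solved by a convergent iteration for every $x>0$. Put $L=\log(1/x)$. If $w=w_0u^{-r}+O(u^{-r-1})$ at large $u$, with $r\ge1$, then*

$$
x^2V(x)=-w_0L^{-r}+O(L^{-r-1})\qquad(x\to0). \tag{14}
$$

### 3.3 Dirichlet and Neumann directions

Take a Dirichlet channel of weight $a$ and a Neumann channel of weight $1-a$, and put $\beta=\frac\pi2(1-2a)$.

For $a=1$ we choose $z$ so that $B(i)=0$. Green's identity gives $d(B/A)/dk^2=A^{-2}\int_0^\infty f^2dx>0$ on the cut, so this zero is simple and is the only one there.

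By (4) we may write $A(-\theta)B(\theta)=\frac k\theta(i\theta-J(\theta))$ with $J$ even. Substituting into $\bar R$ gives

$$
\frac{J-\beta}\omega=G\,\frac{AB}k-i(1-2a)\,\frac{\theta-i\pi/2}\omega . \tag{15}
$$

At a regular saddle point the left side is analytic in $\mathcal S$ by (a), and it is even in $k$. The right side is analytic on the cut by (b). For $a=1$ the pole of $G$ is cancelled by the zero of $B$. The common function is therefore entire, and by (6) its mean modulus tends to zero. Hence $J=\beta$:

$$
A(-\theta)B(\theta)=\frac k\theta\,(i\theta-\beta). \tag{16}
$$

To solve (16), introduce

$$
t=\frac14+\frac{i\theta}{2\pi},\qquad E(p)=\Gamma(p+t)\Gamma(p-t).
$$

The map $\theta\to i\pi-\theta$ becomes $t\to-t$, and $\theta\to-\theta$ becomes $t\to\frac12-t$. We have

$$
\omega=\sin2\pi t,\qquad ik=-\cos2\pi t=-\frac{2\pi^2}{E(\frac14)E(\frac34)},\qquad E(p+\tfrac12)\big|_{-\theta}=(p-t)E(p).
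$$

It follows that (16), and with it (4), is solved by

$$
\boxed{\ A_a=\frac{E(1-\frac a2)}{E(\frac34)},\qquad B_a=ik\,\frac{E(\frac14)}{E(\frac{1-a}2)}=-\frac{2\pi^2}{E(\frac34)E(\frac{1-a}2)}\ } \tag{17}
$$

For any regular saddle point, (16) gives $B_a(\theta)/B(\theta)=A(-\theta)/A_a(-\theta)$. The right side is analytic off the cut, by (a) and because $A_a$ has no zeros for $|\operatorname{Re}t|<\frac12$. The left side is analytic on the cut. By (6) this entire function grows more slowly than any power, so it is a positive constant. We absorb it in the normalization of $z$.

Conversely, by Stirling's formula (17) meets the conditions of section 3.2 with $b=\frac12-a$. The resulting background is stable, and (a) is clear. From (15),

$$
G=(1-2a)\,\frac{ik}{A_aB_a}\,\frac{\theta-i\pi/2}{\omega}.
$$

This is meromorphic in the upper half-plane and is $O(\log|k|/|k|)$ at infinity. For $a<1$ it has no pole on the cut, so (b) holds. For $a=1$ it has a simple pole at $k=i$ with residue $-2\pi\Gamma(\frac34)^2/\Gamma(\frac14)^2$, and (b) fixes $\sigma_0^2$. We have proved:

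*For every $0\le a\le1$ there is exactly one regular saddle point, up to the normalization of $z$ and the sign of $\sigma$. Its Jost data are (17). For the fixed boundary condition $\sigma_0=\sqrt2\,\Gamma(\frac34)/\Gamma(\frac14)$.*

The potential is given by (12) with

$$
w(\cosh u)=\frac{\beta u}{\pi(u^2+\pi^2/4)}\left.\frac{E(\frac34)E(\frac{1-a}2)}{E(\frac14)E(1-\frac a2)}\right|_{t=iu/2\pi}.
$$

From (14) and (6) we obtain, as $x\to0$,

$$
x^2V(x)=\frac{a-\frac12}L+O(L^{-2}),\qquad z(x)\sim\Big(\frac L{2\pi}\Big)^{a-\frac12}. \tag{18}
$$

For $a=\frac12$ we get $V=0$, in agreement with [11]. For $a=1$ we get $V\sim1/(2x^2L)$ and $\sigma^2\sim\sigma_0^2A_1(i)^2z^2\sim L/2\pi$, which are the two boundary singularities found in [10].

For $\frac12<a<1$ the zero of $B_a$ at $t=\frac{1-a}2$ is a boundary bound state in the Neumann channel, with energy $m\sin\pi a$.

### 3.4 $U(N/2)$ symmetric boundary

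Now take one conjugate pair with weights $\frac12$, which corresponds to $M^2\propto1$. We choose $z$ so that $F_\pm=B\mp\omega A$. Then $F_-(\theta)=F_+(i\pi-\theta)$. By (4),

$$
F_+(-\theta)F_-(\theta)=\frac{2k\omega}\theta\,\big(J(\theta)-i\theta\big),\qquad G=-\frac{2kJ}{F_+F_-}, \tag{19}
$$

with a new even function $J$.

At a regular saddle point $J$ is analytic in $\mathcal S$ by (a). Since $F_+F_-$ is an analytic function of $k$, (b) shows that $J$ is also analytic on the cut. By (6) its mean modulus is $O(r^{1/2+\delta})$. Thus $J$ is a real constant $\gamma$, and

$$
F_+(\theta)F_+(\theta+i\pi)=\frac{\sinh2\theta}\theta\,(\gamma+i\theta),\qquad|\operatorname{Im}\theta|<\frac\pi2 . \tag{20}
$$

If $\gamma<0$, then $F_+(0)F_+(i\pi)<0$. The real function $F_+(i\varphi)$ then has a zero with $0<\varphi<\pi$, and $\varphi\ne\pi/2$ by stability. By (20) either $\varphi$ or $\varphi-\pi$ equals $\gamma$ and lies in $(-\pi/2,\pi/2)$. So $\gamma>-\pi/2$ in all cases.

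Put $q=\frac14+\frac\gamma{2\pi}>0$ and $Y(\zeta)=\Gamma(\zeta+\frac12)/\Gamma(\zeta)$. We have $Y(\zeta)Y(\zeta+\frac12)=\zeta$. From (17) and (16) at $a=0$,

$$
B_0/A_0=-\omega/t,\qquad B_0(\theta)B_0(-\theta)=2\pi k\omega/\theta . \tag{21}
$$

Hence (20) is solved by

$$
\boxed{\ F^\gamma_\pm=\sqrt2\,B_0\,Y(q\pm t)\ } \tag{22}
$$

For uniqueness consider $X=F_+/F_+^\gamma$. It obeys $X(\theta)X(\theta+i\pi)=1$, so it extends to a $2\pi i$-periodic meromorphic function. By (6) it is rational in $e^\theta$, and finite and non-zero as $\operatorname{Re}\theta\to\pm\infty$. It is also finite and non-zero on $\operatorname{Im}\theta=\pm\pi/2$.

Between $\operatorname{Im}\theta=-\pi/2$ and $3\pi/2$, the function $F_+^\gamma$ has at most one zero, a simple one at $\theta_0=i(\pi+\gamma)$. A non-constant $X$ would therefore be $\pm\coth\frac{\theta-\theta_0}2$. This is impossible, because $X$ is real for imaginary $\theta$. So $X=\pm1$, and (6) selects $X=1$.

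For existence, the data corresponding to (22) are

$$
A=A_0\,\frac{Y(q+t)-Y(q-t)}{\sqrt2\,t},\qquad B=B_0\,\frac{Y(q+t)+Y(q-t)}{\sqrt2}.
$$

They satisfy (4), which is the odd part of (19) with $J=\gamma$. Expanding Euler's beta integral gives $Y(\zeta)=\sum_{n\geq0}d_n\,\zeta/(\zeta+n+\frac12)$ with $d_n>0$. Therefore

$$
\frac{Y(q+t)-Y(q-t)}{2t}=\sum_{n\ge0}\frac{d_n\,(n+\frac12)}{(q+n+\frac12)^2-t^2}.
$$

Every term has positive real part for $|\operatorname{Re}t|\le\frac14$, so $A$ has no zeros there. The same series gives $\operatorname{Re}Y(q+t)>0$ for imaginary $t$, which proves stability. With $u=\theta-i\pi/2$, Stirling's formula gives

$$
A=1-\frac\gamma{2u}+\frac{a_2}{u^2}+O(u^{-3}),\qquad B\sim ik,
$$

with $a_2$ real. So section 3.2 applies with $b=0$. Conditions (a) and (b) follow from (22) and from $G=-2\gamma k/(F_+F_-)$. We have proved:

*The regular saddle points of the $U(N/2)$ symmetric boundary are in one-to-one correspondence with $\gamma>-\pi/2$. Their Jost functions are (22).*

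The parameter $\gamma$ is determined by the running of $M$. From $R_D(\theta)=-A(\theta+i\pi)/A(\theta)$ we find $w=\gamma/(2u^2)+O(u^{-3})$. Equation (14) and the Riccati equation (A.1) then give $xz'/z=\gamma/(2L^2)+O(L^{-3})$. Since $z\to1$ by (6), integration and (3) yield

$$
\mu(\epsilon)=1-\frac{\gamma}{\log(1/m\epsilon)}+O\big(\log^{-2}(m\epsilon)\big). \tag{23}
$$

The classical modulus in $M^2=-\mu^2$ is thus not a modulus of the quantum theory. The whole family emanates from the ultraviolet point $M^2=-1$.

## 4 Quantum integrability

### 4.1 Boundary Yang-Baxter equation

The reflection matrix is diagonal in a basis adapted to the channels. Take basis vectors $e_i,e_j$ from different channels, with $e_i^te_j=0$. On the span of $e_i\otimes e_j$ and $e_j\otimes e_i$ the bulk scattering matrix is proportional to $1-\frac{2\pi i}{(N-2)\theta}\mathbb P$, where $\mathbb P$ is the permutation [1]. With $r=R_i/R_j$, the BYBE on this plane reads

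$$
(\theta_1+\theta_2)\big(r(\theta_1)-r(\theta_2)\big)=(\theta_1-\theta_2)\big(r(\theta_1)r(\theta_2)-1\big). \tag{24}
$$

This equation does not contain $N$, so the large $N$ limit of any integrable boundary must satisfy it.

By (5), different channels have $r\not\equiv1$. Equation (24) then says that $\theta(1+r)/(1-r)$ is a constant $c$, that is, $r=(c-\theta)/(c+\theta)$. In particular $r\to-1$ at large $\theta$.

The condition applies to every pair of channels except a conjugate pair of dimension one, which we call *exempt*. Among any three channels some pair must be exempt, since three ratios that tend to $-1$ cannot multiply to $1$ (compare [5]). For large $N$ some channel has dimension greater than one and belongs to no exempt pair. Assuming $a<1$, only the following cases remain.

- **One channel.** After a shift of $h$ it is Neumann.
- **Two channels.** A Dirichlet channel with a Neumann one, and a conjugate pair, were solved above, and both satisfy (24) by (16) and (19). The other possibility is two channels with $\mu=0$ and different $h$. It is excluded, because (6) gives $r\to+1$.
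- **Three channels.** These are an exempt pair $(h,\pm\mu)$ and a Neumann channel of weight one.

In the last case the pair does not contribute to (8), so the background is (17) with $a=0$. By (21), $F_\pm=B_0\,[1+t\,(h/\omega\pm\mu)]$. With $R_N$ the Neumann reflection factor,

$$
\frac{R_\pm}{R_N}=\frac{c_\pm-\theta}{c_\pm+\theta},\qquad c_\pm=-\frac{i\pi}2-\frac{2\pi i}{h/\omega\pm\mu}. \tag{25}
$$

These $c_\pm$ are constant exactly when $h=0$, and in that case the pair is also stable. This gives the classification.

*Let $a<1$. The reflection factors of a regular saddle point satisfy (24) if and only if the renormalized boundary condition is one of the following:*

1. *a mixture of Dirichlet and Neumann directions;*
2. *a single $2\times2$ block of $M$, with all other directions Neumann and no relative shift $h$;*
3. *$M^2\propto1$, with $H\propto1$ and no Dirichlet directions.*

In particular, suppose $M$ has two blocks that remain different after renormalization and are both non-zero. Then the leading one-particle amplitude already violates the BYBE, whatever $H$ is chosen.

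### 4.2 Reflection factors

We now compare with the bootstrap amplitudes as listed in section 3.1 of [7]. Put $\vartheta=i\theta/2\pi$. The common factor $R_0$ of that list tends, as $N\to\infty$, to

$$
\mathsf R_0=\frac{\Gamma(\frac12-\vartheta)\Gamma(1+\vartheta)\Gamma(\frac14-\vartheta)\Gamma(\frac34+\vartheta)}{\Gamma(\frac12+\vartheta)\Gamma(1-\vartheta)\Gamma(\frac14+\vartheta)\Gamma(\frac34-\vartheta)}=\frac{B_0(-\theta)}{B_0(\theta)} .
$$

**1. Diagonal.** From (17),

$$
R_D=-\frac{\Gamma(\frac12-\vartheta)\Gamma(1+\vartheta)\Gamma(\frac34-\frac a2+\vartheta)\Gamma(\frac54-\frac a2-\vartheta)}{\Gamma(\frac12+\vartheta)\Gamma(1-\vartheta)\Gamma(\frac34-\frac a2-\vartheta)\Gamma(\frac54-\frac a2+\vartheta)},\qquad R_N=\frac{\beta+i\theta}{\beta-i\theta}\,R_D .
$$

These are the limits of the bootstrap amplitudes $R_1$ and $R_2$ with $aN$ Dirichlet directions, with no additional CDD factor. (The ratio $R_2/R_1$ is printed upside down in [7]. The form above agrees with [9] and with the one-block formula of [7] at $\xi=0$.)

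For $a=0$ we obtain Ghoshal's free amplitude $R_N=-\mathsf R_0$. For $a=1$, $R_D$ is his fixed amplitude for the $N-1$ transverse components.

**2. One-block.** From (25) with $h=0$, together with (3) and (18),

$$
R_N=-\mathsf R_0,\qquad c_\pm=-\frac{i\pi}2\pm\xi,\qquad i\xi=\frac{2\pi}\mu=\lim_{\epsilon\to0}\frac{\log(1/m\epsilon)}{\mu(\epsilon)} .
$$

The ratios are the limits of the bootstrap ones, and $\xi$ is now expressed through the coupling.

The scalar factor differs from the listed one. By the reflection formula for $\Gamma$, the factor $R_\xi$ of [7] tends to

$$
-\mathsf R_0\,\frac{\cosh\xi-i\sinh\theta}{\cosh\xi+i\sinh\theta}.
$$

This CDD factor has to be removed when the other $N-2$ directions are Neumann. Moriconi's proposal with $N-2$ Dirichlet directions [5] has Dirichlet weight one and lies outside our classification.

**3. All blocks the same.** From (22), with $\hat\gamma=\gamma/2\pi$,

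$$
R_\pm=-(\hat\gamma\mp\vartheta)\,\frac{\Gamma(\frac12+\hat\gamma+\vartheta)\,\Gamma(\hat\gamma-\vartheta)}{\Gamma(\frac12+\hat\gamma-\vartheta)\,\Gamma(1+\hat\gamma+\vartheta)}\,\mathsf R_0 .
$$

These are the limits of the eigenvalues of the $U(N/2)$ bootstrap matrix with $\alpha=-1/\gamma$, multiplied by the CDD factor $-1$. This sign is the one that gives the Neumann amplitude as $\gamma\to\infty$. By (23),

$$
\frac1\alpha=\lim_{\epsilon\to0}\big(\mu(\epsilon)-1\big)\log\frac1{m\epsilon}.
$$

Thus each of the three cases of section 4.1 is the large $N$ limit of an exact solution of the full BYBE.

## 5 Conclusions

We have derived the large $N$ reflection factors of the $O(N)$ $\sigma$-model from the Lagrangian. Boundary crossing follows from the gap equation, and the BYBE selects three families of quadratic boundary interactions. For these we proved existence, classified the regular saddle points, fixed the CDD factors and related the bootstrap parameters to the couplings. At this order the Lagrangian and bootstrap lists therefore match. The exceptional $O(4)$ solution has no large $N$ counterpart.

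Some questions remain open. Equation (24) is a necessary condition for integrability, and we have not computed two-particle amplitudes. At finite $N$ the one-block Lagrangian may need terms of higher order in the two distinguished components, which the leading order cannot see. We have also not treated fluctuations along a condensate, which mix with those of $\lambda$. They are needed for the last component of the fixed boundary condition, and we expect them to matter for $\gamma\le-\pi/2$. The explicit backgrounds found here are the starting point for all of these calculations.

## A High energy estimates

For a solution at $k=0$, the function $\eta=xz'/z$ satisfies

$$
\frac{d\eta}{dL}=-(1-\eta)\eta-x^2V,\qquad L=\log(1/x). \tag{A.1}
$$

Start with $\eta=0$ at a point below which $|x^2V|<\frac18$. On $\eta=\pm\frac14$ the flow points inwards, so $|\eta|\le\frac14$ for all larger $L$. Then $1-\eta\ge\frac34$ and $x^2V\to0$ imply $\eta\to0$.

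Consequently $z^{\pm1}=O(x^{-\delta})$ for every $\delta>0$, and $z(xy)/z(x)\to1$ as $x\to0$. For small $x$ and $y\le1$ this ratio lies between $y^{1/4}$ and $y^{-1/4}$.

Writing $\psi=z\hat\psi$ turns (1), near the origin, into

$$
\hat\psi(x)=\psi_0+\int_0^x\frac{dy}{z(y)^2}\Big[\psi_1-k^2\int_0^yz^2\hat\psi\Big].
$$

Since $z^{\pm2}$ is integrable, the Picard series converges and is entire in $k^2$. This defines $\mathsf c$ and $\mathsf s$ and gives the boundary values of section 2.2.

Now rescale $x=y/|k|$ and divide $z$ by $Z$. By dominated convergence the series tends to the one for $z=1$, uniformly in $\arg k$. At $x=1/|k|$ we therefore have

$$
\Big(\frac{\mathsf c}Z,\ \frac{\mathsf c'}{kZ},\ kZ\mathsf s,\ Z\mathsf s'\Big)=(\cos kx,\,-\sin kx,\,\sin kx,\,\cos kx)+o(1).
$$

For $x\ge1/|k|$ the potential is a small perturbation, because $|k|^{-1}\int_{1/|k|}^\infty|V|\to0$. The Volterra equation for $f$ gives $f\sim e^{ikx}$ and $f'\sim ike^{ikx}$ there.

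Evaluating $A=W[f,\mathsf s]$ and $B=W[\mathsf c,f]$ at $x=1/|k|$ proves (6). The two leading terms of $F_j$ cannot cancel, since $Z$ is real and $\omega/k\to\pm1$.

It follows that $|\chi_j|+|\chi_j'/k|=O(1/|k|)$ at $x=1/|k|$. Gronwall's inequality extends this to $O(e^{x\operatorname{Im}k}/|k|)$ for larger $x$, which is the first bound in (7).

For the second bound fix $x$, and let $e$ be the solution with the Cauchy data of $e^{-iky}$ at $y=x/2$. Then

$$
e(x)=e^{-ikx}\big(1+O(1/|k|)\big),\qquad f=e^{ikx}\big(1+O(1/|k|)\big),\qquad W[e,f]=2ik\big(1+O(1/|k|)\big).
$$

Evaluation at $x/2$ gives $W[e,\chi_j]=O(e^{x\operatorname{Im}k})$. Substituting into $\chi_j=(e+W[e,\chi_j]f)/W[e,f]$ completes the proof of (7).

## B The inverse problem

The standard theory does not apply directly, because $x|V|$ need not be integrable at the origin.

**Uniqueness.** We adapt an argument of Bennewitz [15]. If $V$ and $\tilde V$ have the same Jost data, then

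$$
\mathsf c\tilde{\mathsf s}-\tilde{\mathsf c}\mathsf s=\tilde f\chi_D-f\tilde\chi_D .
$$

The left side is entire in $k^2$ and the right side is $O(1/|k|)$ by (7), so both vanish. Differentiating $\mathsf s/\mathsf c=\tilde{\mathsf s}/\tilde{\mathsf c}$ in $x$ gives $\mathsf c^2=\tilde{\mathsf c}^2$. Hence $V=\tilde V$ and $z=\tilde z$.

**The kernel.** Denote the prescribed data by $A^\circ,B^\circ$, and put $R^\circ=-A^\circ(-\theta)/A^\circ(\theta)$. This function is analytic in $\mathcal S$, unimodular on the real axis, and equal to $-1+O(1/\theta)$ at infinity.

For $y>0$ we shift the contour in $\frac1{2\pi}\int(R^\circ+1)e^{iky}dk$ to $\operatorname{Im}\theta=\pi/2$. A pole at $i\pi/2$ is cancelled by $dk=\omega\,d\theta$. The result is (13), with $w=O(1/\log\kappa)$. Thus $\Omega$ is the Fourier transform of $R^\circ$ restricted to $y>0$.

**Solvability.** Let $T_x$ be the operator on $L^2(0,\infty)$ with kernel $\Omega(2x+y+y')$. It is a compression of $T_0$, so $\|T_x\|\le\|T_0\|$.

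The operator $T_0$ is a self-adjoint Hankel operator with unimodular symbol $R^\circ$, so $\|T_0\|\le1$. It is compact by Hartman's theorem, which states that a Hankel operator with a symbol continuous on $\mathbb R\cup\{\infty\}$ is compact [16].

If $\|T_0\|=1$, there is an eigenfunction with eigenvalue $\pm1$. Equality of norms forces its Fourier transform $\hat\varphi\in\mathcal H^2$ to obey $R^\circ(k)\hat\varphi(k)=\pm\hat\varphi(-k)$. Then $\hat\varphi/A^\circ$ is odd or even on the real axis, and so extends to an entire function. Its mean modulus tends to zero, so $\hat\varphi=0$, a contradiction. Hence $\|T_0\|<1$, and the iteration of (12) converges for every $x>0$.

**The potential.** With $V=-2\frac d{dx}K(x,x)$, the combination $K_{xx}-K_{yy}-VK$ solves the homogeneous version of (12) and vanishes. So (11) is the Jost solution of $V$ [14]. Writing $\Omega_x(y)=\Omega(2x+y)$, we have

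$$
V(x)=4\Omega'(2x)-2\frac d{dx}\big\langle\Omega_x,(1+T_x)^{-1}\Omega_x\big\rangle .
$$

This is $O(e^{-2x})$ at infinity. If $w=O(\log^{-r}\kappa)$, then (13) gives, as $x\to0$,

$$
\|\Omega_x\|=O(x^{-1/2}L^{-r}),\qquad\|\partial_x\Omega_x\|=O(x^{-3/2}L^{-r}),\qquad\|\partial_xT_x\|_{HS}=O(x^{-1}L^{-r}).
$$

Therefore

$$
V(x)=-4\int_1^\infty\kappa\,w(\kappa)e^{-2\kappa x}d\kappa+O(x^{-2}L^{-2r}).
$$

This proves admissibility and (14).

**The Jost data.** Let $A,B$ be the data of this $V$ for some choice of $z$. Equation (12) says that the bounded function $e^{ikx}[f(-k,x)+R^\circ f(k,x)]$ has a Fourier transform vanishing on the positive half-line. It therefore extends to a bounded analytic function in the upper half-plane. Consider

$$
\Delta(k)=\frac{A(k)A^\circ(-k)-A(-k)A^\circ(k)}{2ik}=\frac{AA^\circ}f\Big(\chi_D-\frac{f(-k)+R^\circ f(k)}{2ik}\Big).
$$

The first form is even and analytic near the real axis. The second continues $\Delta$ analytically to the upper half-plane, since for each $k$ we can choose $x$ with $f(k,x)\neq0$. So $\Delta$ is entire.

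By (6) and (7), $\Delta=O(|k|^{-1/2}e^{2x\operatorname{Im}k})$ in the upper half-plane for every $x>0$. The Phragmén-Lindelöf theorem bounds $|e^{2ikx}\Delta|$ there by the supremum of $|\Delta|$ on the real axis. Letting $x\to0$ shows that $\Delta$ is bounded, hence constant. It decays on the real axis, so $\Delta=0$.

It follows that $A/A^\circ$ is even and entire. It grows more slowly than any power, so it is a positive constant, which we set to $1$ by rescaling $z$. By (4), $(B-B^\circ)/A^\circ$ is then even and entire. It is $O(|k|^{3/2})$, hence a real constant, which we remove by adding a multiple of $\mathsf s|_{k=0}$ to $z$. This gives $(A,B)=(A^\circ,B^\circ)$.
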